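\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\jp}{J_{\perp}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spec}{\operatorname{spec}}

\begin{document}

\title{Orthogonality catastrophe and quasiparticle residue of an impurity in ladders of any width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an impurity of finite mass that moves along $N$ identical Tomonaga--Luttinger liquids and tunnels between them. For $N=2$, Stefanini, Capone and Silva found at second order in the coupling that tunnelling halves the orthogonality exponent. They suggested that in general the exponent is divided by $N$. We prove this law without expanding in the coupling, and we find where it fails. Let $b$ be the single-wire exponent evaluated at the dressed velocity of the impurity. If $b<1$, the imaginary-time Green's function decays with exponent exactly $b/N$ for every tunnelling amplitude $\jp>0$. An infinite array then has a true quasiparticle pole, whose residue is $\jp^{\,b/(1-b)+o(1)}$ as $\jp\to0$. If $b>1$ and $\jp$ is small, the exponent stays close to $b$ for every $N$, and the infinite array has no pole.
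\end{abstract}

\maketitle

\section{Introduction}

A carrier crossing a layered material has to rebuild its dressing cloud in each layer it enters. Whether it can still move coherently is a basic question for transport in heterostructures, and also for impurities in arrays of cold atomic tubes. The question is sharpest for one-dimensional layers. There the cloud contains infinitely many soft phonons, and Anderson's orthogonality catastrophe (OC)~\cite{Anderson} replaces the quasiparticle pole by a power law even for a particle of finite mass~\cite{RoschKopp,KSG}.

For a single wire, effective field theory relates the OC exponent to derivatives of the dispersion~\cite{Lamacraft,IG}. In the integrable Fermi gas the exponent has also been derived from the Bethe ansatz~\cite{CZ,Orso}. Ladders have been treated perturbatively and numerically~\cite{Kamar,SCS,SCS2}. The closest work to ours is that of Stefanini, Capone and Silva~\cite{SCS}. Their second-order linked-cluster expansion gives, for two equal legs, half the single-wire exponent at every $\jp>0$. They argued heuristically that $N$ legs divide the exponent by $N$, so that an infinite array has no OC.

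Related models suggest that this cannot hold at all couplings. Scaling theory predicts a localisation threshold for a dissipative two-level system~\cite{Leggett} and for a heavy particle hopping in a metal~\cite{ZVZ}. For finitely many states and no recoil, the problem maps onto an inverse-square Ising or Potts chain~\cite{SD}, whose threshold is known rigorously~\cite{FS,AN,ACCN,IN,DGT}. Those proofs rest on a fixed ferromagnetic pair interaction. Recoil removes this structure, because it couples all phonons to each other. Moreover, absence of localisation does not by itself imply a quasiparticle pole.

In this Article we treat the model of Ref.~\cite{SCS} with equal legs at finite coupling, mass and momentum, and for any number of legs. We prove the $1/N$ law below a sharp threshold and show that it fails above it. For the infinite array we prove that the residue is positive and determine its scaling with $\jp$. The position of the threshold and the scaling power agree with what the arguments of Refs.~\cite{Leggett,ZVZ} would suggest. To our knowledge, none of these statements had been established for this model.

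Section~\ref{sec:model} defines the model and states the results. Section~\ref{sec:lines} derives them from three lemmas, and Section~\ref{sec:concl} concludes. The lemmas are proved in the Appendix.

\section{Model and main results}\label{sec:model}

The legs are labelled by $j\in\Gamma$, where $\Gamma$ is either $\mathbb Z^d$ or a finite periodic hypercubic lattice. We put $N=|\Gamma|$ and let $e$ run over the $z$ distinct nearest-neighbour vectors. The two-leg ladder has $\Gamma=\mathbb Z_2$ and $z=1$. At total momentum $p$ along the legs, the Hamiltonian in the frame of the impurity is
\begin{equation}\label{eq:H}
H=\frac{(p-P_{\rm b})^2}{2M}+\jp\sum_{j,e}\big(|j\rangle\langle j|-|j+e\rangle\langle j|\big)
+\sum_j\int dq\,\Big[u|q|\,a^\dagger_{qj}a_{qj}-V(q)\,|j\rangle\langle j|\,(a_{qj}+a^\dagger_{qj})\Big].
\end{equation}
Here $P_{\rm b}=\sum_j\int dq\,q\,a^\dagger_{qj}a_{qj}$, $u$ is the sound speed, and
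\[
V(q)^2=\frac{\tilde g^2}{4\pi^2}\,|q|\,\ee^{-\alpha|q|}.
\]
The coupling $\tilde g>0$ includes the square root of the Luttinger parameter. For $N=2$, Eq.~\eqref{eq:H} is the model of Ref.~\cite{SCS} with equal, infinitely long legs, up to an additive constant and the substitution $a\to-a$. We set $\hbar=1$ and take $\alpha/2u$ as the unit of time.

Let $|\Omega\rangle$ be the state with no phonons and zero transverse momentum. For $N=\infty$ we work in the sector of zero total transverse momentum, labelling each phonon by its leg relative to the impurity. With $E=E(p)=\inf\spec H$, the imaginary-time Green's function measured from the threshold is
\begin{equation}
G(T)=\langle\Omega|\ee^{-T(H-E)}|\Omega\rangle=\int_{[0,\infty)}\ee^{-\omega T}\mu(d\omega).
\end{equation}
The measure $\mu$ is the spectral function, and $Z=\mu(\{0\})=G(\infty)$ is the quasiparticle residue.

We call $p$ \emph{regular} if the dressed velocity $v=E'(p)$ exists and $|v|<u$. The derivative exists at all but countably many $p$, and $p=0$ is always regular, with $v=0$ (see the Appendix). At a regular momentum we define
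\begin{equation}\label{eq:b}
b=\frac{\tilde g^2}{4\pi^2}\left[\frac1{(u-v)^2}+\frac1{(u+v)^2}\right].
\end{equation}

\begin{theorem}[Finite ladders]\label{th:1}
Let $N<\infty$ and $\jp>0$, and let $p$ be regular. At every coupling, $T^{-b-o(1)}\le G(T)\le T^{-b/N+o(1)}$ as $T\to\infty$. If $b<1$, then
\begin{equation}\label{eq:main}
G(T)=T^{-b/N+o(1)}.
\end{equation}
\end{theorem}

\begin{theorem}[Infinite arrays]\label{th:2}
Let $\Gamma=\mathbb Z^d$ with $d\ge1$, let $\jp>0$, and let $p$ be regular. If $b<1$, then $Z>0$.
\end{theorem}

\begin{theorem}[Weak tunnelling]\label{th:3}
Let $p$ be regular for a single wire, and let $b_0$ be given by Eq.~\eqref{eq:b} with the single-wire velocity.

(a) Suppose $b_0>1$, with $N$ finite or infinite. For every $\kappa>0$ there is $J_0>0$ such that, for each $0<\jp<J_0$,
\[
T^{-b_0-\kappa}\le G(T)\le T^{-b_0+\kappa}\qquad\text{for all large }T.
\]
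In particular, $Z=0$ at small $\jp$.

(b) Suppose $b_0<1$ and $N=\infty$. Then $Z=\jp^{\,b_0/(1-b_0)+o(1)}$ as $\jp\to0$.
\end{theorem}

At weak coupling and $|p|<Mu$ one has $v=p/M+O(\tilde g^2)$. For $N=2$, Eq.~\eqref{eq:main} then reduces to the exponent of Ref.~\cite{SCS}. Thus, as long as $b<1$, all higher orders only replace $p/M$ by the dressed velocity. At $p=0$, the second-order value $\tilde g^2/4\pi^2u^2$ is exact for every $\jp>0$ when $\tilde g<\sqrt2\,\pi u$. Above that coupling, the true exponent approaches twice this value as $\jp\to0$.

The threshold has a simple interpretation, which we do not use in the proofs. On the time scale $T$, a hop is dressed by an overlap of order $T^{-b}$. The dimensionless tunnelling strength $\jp T^{1-b}$ therefore grows only if $b<1$.

\section{The expansion in phonon lines}\label{sec:lines}

We expand $\langle\Omega|\ee^{-2TH}|\Omega\rangle$ to all orders in $V$. Wick's theorem gives a sum over diagrams on $[-T,T]$ with positive weights, as for other polarons~\cite{PS,MV}. A diagram consists of a path $X_r$ of the random walk on $\Gamma$, with rate $\jp$ per neighbour, and a finite set $\xi$ of \emph{lines}. A line is an interval $I=[s,t]$ carrying a momentum $q$, and it is allowed only if $X_s=X_t$. Relative to the law of the walk, the weight is
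\begin{equation}
w(\xi)=\exp\Big[-\int dr\,\frac{(p-Q_\xi(r))^2}{2M}\Big]\prod_{\xi}V(q)^2\ee^{-u|q||I|},
\end{equation}
where $Q_\xi(r)$ is the total momentum of the lines that cover the time $r$. A sum over sets of lines means $\sum_n\frac1{n!}\int\prod ds\,dt\,dq$ over allowed lines. It converges because $w\le\prod V^2$. We write $\PP$ and $\EE$ for the normalised measure and its expectation. The event $\mathcal V$ that no line covers the time $0$ has probability
\begin{equation}\label{eq:V}
\PP(\mathcal V)=G(T)^2/G(2T).
\end{equation}

Fix a reference velocity $|v|<u$ and define $b$ by Eq.~\eqref{eq:b}. Let $y_\xi=(p-Q_\xi)/M-v$ be the excess velocity of the impurity, and let $W=V(q)^2\ee^{-(u|q|-vq)|I|}$. Adding a set $\zeta$ of lines gives
\begin{equation}\label{eq:add}
w(\xi\cup\zeta)=w(\xi)\,\ee^{Y}\prod_\zeta W,\qquad
Y=\int\Big(Q_\zeta y_\xi-\frac{Q_\zeta^2}{2M}\Big)=\int\Big(Q_\zeta y_{\xi\cup\zeta}+\frac{Q_\zeta^2}{2M}\Big).
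\end{equation}
For long lines $\int dq\,W\simeq b/|I|^2$. We therefore measure a set $S$ of intervals by
\[
\|S\|=\iint_S\frac{ds\,dt}{(1+t-s)^2}.
\]

The recoil factor $\ee^Y$ is controlled by an operator bound. Let $U_r$ be a real potential that vanishes for times $r$ outside an interval $I_0\ni0$. It may depend on $y(r)$, with at most linear growth, and for finite $N$ also on $X_r$. Then
\begin{equation}\label{eq:op}
\EE\,\ee^{\int U_r\,dr}\le\exp\Big\{\delta_T|I_0|+\int\big[E-\inf\spec(H-U_r)\big]dr\Big\},\qquad \delta_T=-\frac{\ln G(2T)}{2T}.
\end{equation}
To see this, bound the propagator on $I_0=[s,t]$ by its norm. The remaining factor is $\sqrt{G(2T+2s)G(2T-2t)}/G(2T)$. It is at most $\ee^{\delta_T|I_0|}$ because $\ln G$ is convex and $G(0)=1$. The support of $\mu$ reaches $0$, so $\delta_T\to0$.

For $U=Qy$, the square bracket in Eq.~\eqref{eq:op} equals
\[
\chi(Q)=E(p)-E(p-Q)-vQ+Q^2/2M .
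\]
This function is convex and vanishes at $0$. Our standing hypothesis is that, for a small $\epsilon>0$ and some $\eta>0$,
\begin{equation}\label{eq:R}
\chi(\pm\eta)<\epsilon\eta .
\end{equation}
Since $E$ is $u$-Lipschitz, it follows that
\begin{equation}\label{eq:chi}
\chi(Q)\le\epsilon|Q|+CQ^2\qquad\text{for all }Q.
\end{equation}
At a regular momentum, Eq.~\eqref{eq:R} holds with $v=E'(p)$ and any $\epsilon>0$. It persists, with the same $v,\epsilon,\eta$, under a uniformly small change of the function $E$. We use this for a weak potential on the legs and for weak tunnelling. Below, $C$ and $c$ are positive constants independent of $T$, which may change from line to line.

The first two lemmas say that long lines can be removed or added almost as if there were no recoil. Their constants are uniform under the small changes just mentioned.

\begin{lemma}[Removing lines]\label{l:rem}
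Let $\mathcal A_r$ be the event that
\[
\sum_{\text{lines covering }r}|q|\sqrt{1+|I|}\le K
\quad\text{and}\quad
\Big|\int_Iy\Big|\le K+3\epsilon|I|\ \text{ for every interval }I\ni r.
\]
There is $K$ such that $\PP(\mathcal A_r)\ge3/4$ whenever $\delta_T\le\epsilon\eta$ and $\delta_T|r|\le1$. If $\xi\cup\zeta\in\mathcal A_{r_1}\cap\mathcal A_{r_2}$ and each line of $\zeta$ covers $r_1$ or $r_2$, then $\int Q_\zeta^2\le4K^2$ and
\begin{equation}\label{eq:rem}
w(\xi\cup\zeta)\le C\,w(\xi)\prod_\zeta\overline W,\qquad \int dq\,\overline W\le\frac{b'}{(1+|I|)^2}.
\end{equation}
Here $\overline W=W\ee^{3\epsilon|q||I|}$, and $b'\to b$ as $\epsilon\to0$.
\end{lemma}

\begin{lemma}[Adding lines]\label{l:add}
Let $0<\kappa<1$. If $\epsilon$ is small enough, the following holds for all sufficiently large $\ell_0$. Let $S$ be a fixed set of intervals of length at least $\ell_0$. Let $S_+\subset S$ be a random subset that does not depend on the lines lying in $S$. Suppose that, on an event $\mathcal E$, we have $\|S_+\|\ge\mathcal L_+$, every $[s,t]\in S_+$ has $X_s=X_t$, and no line lies in $S_+$. Then
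\[
\PP(\mathcal E)\le2\,G(2T)^{-\kappa}\exp\big(-b\,\mathcal L_++\kappa\|S\|\big).
\]
\end{lemma}

The third lemma excludes a spontaneous choice of leg.

\begin{lemma}[No polarisation]\label{l:pol}
Let $N<\infty$, and let $p$ be regular with $b<1$. Then, as $h\to0$,
\[
f(h)\equiv E-\inf\spec\Big(H-\sum_jh_j|j\rangle\langle j|\Big)\le\frac1N\sum_jh_j+o(|h|).
\]
\end{lemma}

It will be convenient to generate the walk from a Poisson process of \emph{marks} of rate $2z\jp$. A mark is \emph{idle}, with step $0$, with probability $1/2$. Otherwise its step is a uniformly chosen $e$. Under $\PP$, the idle marks form a Poisson process of rate $z\jp$ that is independent of the diagram. Given the lines and the positions of all marks, any $n$ chosen marks satisfy
\begin{equation}\label{eq:idle}
\PP(\text{all $n$ are idle}\mid\text{lines, positions})\ge(z+1)^{-n}.
\end{equation}
Indeed, the step law has a nonnegative Fourier transform, and so does each linear constraint $X_s=X_t$. Their product is therefore a positive-definite function of the steps. It remains so after we sum over the steps that were not chosen. A positive-definite function is largest at the origin, and the chosen steps take at most $(z+1)^n$ values.

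\subsection{Asymptotic behaviour of the Green's function}

We prove Theorem~\ref{th:1}. On $\mathcal A_0$, remove all lines that cover $0$ and sum Eq.~\eqref{eq:rem} over them. Together with Eq.~\eqref{eq:V}, this gives, for any $\Gamma$ and all large $T$,
\begin{equation}\label{eq:double}
G(2T)\le C\,G(T)^2\,\EE\big[\ee^{\mathcal I}\,\big|\,\mathcal V\big],\qquad
\mathcal I=b'\int_0^T\!\!\int_0^T\frac{\one[X_s=X'_t]}{(1+s+t)^2}\,ds\,dt,
\end{equation}
where $X'_t=X_{-t}$. We translate so that $X_0=0$. Given $\mathcal V$, the two halves are then independent copies of a diagram on $[0,T]$. For fixed $X'$ we can write
\begin{equation}\label{eq:h}
\mathcal I=\int_0^Th_{X_s}(s)\,ds,\qquad h_j(s)\ge0,\qquad\sum_jh_j(s)\le\frac{b'}{1+s}.
\end{equation}

Suppose that $G(2T)\le CT^{\beta}G(T)^2$ for all large $T$. Iterating, and using $2^{-n}\ln G(2^nT)\to0$, we find
\begin{equation}\label{eq:iter}
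\ln G(T)\ge-\sum_{n\ge0}2^{-n-1}\ln\big[C(2^nT)^\beta\big]\ge-\beta\ln T-C.
\end{equation}
Since $\mathcal I\le b'\ln(1+T)$, we obtain for any $\Gamma$ and any coupling
\begin{equation}\label{eq:lower}
G(T)\ge c\,T^{-b'}\qquad\text{for large }T.
\end{equation}

For the upper bound, let $N<\infty$. Let $S$ consist of the intervals that contain $0$ and have length at least $\ell_0$, so that $\|S\|=\ln T+O(1)$. Let $S_+$ consist of those with $X_s=X_t$. Writing $\PP(X_s=j\mid\mathcal V)=1/N+\rho_j(s)$, we have
\[
\PP(X_s=X'_t\mid\mathcal V)=\frac1N+\sum_j\rho_j(s)\rho_j(t).
\]
The kernel $(1+s+t)^{-2}$ is positive definite, so the conditional mean of $\|S_+\|$ is at least $N^{-1}\ln T-C$. As $0\le\|S_+\|\le\|S\|$, this variable exceeds its mean minus one with conditional probability at least $c/\ln T$. Lemma~\ref{l:add}, applied to the intersection of that event with $\mathcal V$, gives
\[
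\frac{c}{\ln T}\,\frac{G(T)^2}{G(2T)}\le C\,G(2T)^{-\kappa}\,T^{-b/N+\kappa}.
\]
Because $G(2T)\le G(T)$ and $\kappa$ is arbitrary, $G(T)\le T^{-b/N+o(1)}$.

Now let $b<1$ and fix $A>1$. Apply Eq.~\eqref{eq:op} to the whole diagram on $[0,T]$, with the potential $Ah(s)$ of Eq.~\eqref{eq:h}. Fixing the starting leg costs a factor $N$. Lemma~\ref{l:pol} and Eq.~\eqref{eq:lower} then give
\[
\EE\big[\ee^{A\mathcal I}\,\big|\,\mathcal V,X'\big]\le\frac{N}{G(T)}\exp\int_0^Tf\big(Ah(s)\big)\,ds\le T^{\,b'+Ab'/N+o(1)},
\]
uniformly in $X'$. By Jensen's inequality, Eqs.~\eqref{eq:double} and \eqref{eq:iter} apply with any $\beta>b'/N+b'/A$. Letting $A\to\infty$ and $\epsilon\to0$ proves Eq.~\eqref{eq:main}.

\subsection{The quasiparticle residue}

Let $\Gamma=\mathbb Z^d$ and $b'<1$. We shall bound the expectation in Eq.~\eqref{eq:double} by a power of $G(T)$ itself.

A diagram on $[0,T]$ is a sequence of \emph{blocks} separated by free stretches; this is the renewal structure used in Refs.~\cite{MV,Polzer,HP}. A block is a maximal stretch covered by lines, together with these lines and the increments of $X$ inside it. Let $L(s)$ be the free time before $s$, and let $L=L(T)$. The weight of the diagram is $\ee^{-Lp^2/2M}$ times a product over blocks. Hence, given $L$ and the unordered set of blocks, the blocks are inserted at independent uniform points of $[0,L]$. The free stretches carry an independent, unconstrained walk $B_\ell$, which we extend to all $\ell\ge0$. Its transition probabilities obey
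\[
P_\ell(j)\le P_\ell(0)\le C(\jp\ell)^{-1/2}.
\]

\emph{Step 1: reduction to returns of the free walk.}
Given $L$, the blocks and their positions, $X_s-B_{L(s)}$ is fixed. So Eq.~\eqref{eq:h} also holds with $B_{L(s)}$ in place of $X_s$, after a shift of $h$. Expand $\ee^{\mathcal I}$ in time-ordered integrals, and replace every $P_\ell(j)$ by $P_\ell(0)$. Resumming gives
\begin{equation}\label{eq:s1}
\EE\big[\ee^{\mathcal I}\,\big|\,\mathcal V\big]\le\EE\,\Psi^{b'}\le(\EE\,\Psi)^{b'},\qquad
\Psi=\exp\int_0^T\frac{\one[B_{L(s)}=0]}{1+s}\,ds .
\end{equation}
On the right, and in the next two steps, averages refer to a single diagram on $[0,T]$.

\emph{Step 2: average over the positions of the blocks.}
Let $\sigma(\ell)$ be $\ell$ plus the total duration of the blocks inserted before $\ell$. Let $(\ell_i,\ell_i')$ be the maximal subintervals of $[1,L]$ on which $B\ne0$; there are none if $L\le1$. Since $\int_1^\infty[s^{-1}-(1+s)^{-1}]\,ds=\ln2$,
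\[
\Psi\le2(1+T)\prod_i\frac{\sigma(\ell_i)}{\sigma(\ell_i')}.
\]
Condition on the positions of all blocks inserted after $\ell_i'$. The other blocks are uniform on $[0,\ell_i']$, so the $i$th ratio has mean $\ell_i/\ell_i'$. This is the exchangeability behind the ballot theorem~\cite{Takacs}. Averaging the ratios one at a time, from the earliest to the latest, gives for $T\ge1$
\[
\EE[\Psi\mid B,L]\le2(1+T)\prod_i\frac{\ell_i}{\ell_i'}\le\frac{4T}{L}\exp\int_1^\infty\frac{\one[B_\ell=0]}{\ell}\,d\ell .
\]
Choose $\ell_*=\max(1,C/\jp)$ so that $\int_0^\infty P_x(0)\,dx/(\ell_*+x)\le1/2$. The range $\ell<\ell_*$ contributes at most a factor $\ell_*$ to the last exponential. For the range $\ell>\ell_*$, the time-ordered term of order $n$ has mean at most $2^{-n}$. Therefore
\begin{equation}\label{eq:s2}
\EE\,\Psi\le8\ell_*\,\EE[T/L].
\end{equation}

\emph{Step 3: the free time.}
Let $\widehat G(\omega)=1/\phi(\omega)$ be the Laplace transform of $G$, for $\omega>0$. Dyson's equation reads $\phi=\omega+p^2/2M-E-\Sigma(\omega)$, where $\Sigma$ is the transformed weight of one block. The diagrams with free time in $dL$ contribute $\ee^{-L\phi}dL$ to $\widehat G$. It follows that
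\[
\int_0^\infty dT\,\ee^{-\omega T}G(T)\,\EE[T/L]=-\int_0^\infty\frac{dL}{L}\,\partial_\omega\ee^{-L\phi}=\frac{\phi'(\omega)}{\phi(\omega)}.
\]
Now $\widehat G(\omega)=\int\mu(dx)/(x+\omega)$ is a Stieltjes function. The reciprocal of any such function satisfies
\[
\frac{\phi'(\omega)}{\phi(\omega)}=\int_0^\infty\frac{\vartheta(x)\,dx}{(x+\omega)^2}
\]
for some $0\le\vartheta\le1$ (Ref.~\cite{SSV}, Theorems 6.10 and 7.3). Inverting the Laplace transform, we obtain for almost every $T$
\begin{equation}\label{eq:s3}
G(T)\,\EE[T/L]=T\int_0^\infty\vartheta(x)\,\ee^{-xT}dx\le1 .
\end{equation}

Equations~\eqref{eq:double} and \eqref{eq:s1}--\eqref{eq:s3}, with the continuity of $G$, give for all large $T$
\begin{equation}
G(2T)\le C\ell_*^{\,b'}\,G(T)^{2-b'} .
\end{equation}
The numbers $x_n=(C\ell_*^{b'})^{1/(1-b')}G(2^nT)$ thus obey $x_{n+1}\le x_n^{2-b'}$, with $2-b'>1$. If $x_0<1$, they decay faster than any power of $2^{-n}$, which contradicts Eq.~\eqref{eq:lower}. So $x_0\ge1$ for every large $T$, and
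\begin{equation}\label{eq:Zlow}
Z\ge c\,\min(1,\jp)^{b'/(1-b')} .
\end{equation}
This proves Theorem~\ref{th:2}.

\subsection{Recovering the single-bath physics}

We turn to Theorem~\ref{th:3}. In this subsection $v$ is the single-wire velocity and $b=b_0$. On an interval of length $T$, the walk satisfies the constraints of any given lines with probability between $\ee^{-z\jp T}$ and $1$. Hence $E$ differs from the single-wire dispersion by at most $z\jp$. Equation~\eqref{eq:R} therefore holds for all small $\jp$ with fixed $\epsilon$ and $\eta$. The lower bounds in (a) and (b) are then Eqs.~\eqref{eq:lower} and \eqref{eq:Zlow}, with $c$ independent of $\jp$.

For the upper bounds we estimate $\PP(\mathcal V)$ by a contour argument. The idea of grouping defects by a superlinear isolation distance is due to Fr\"ohlich and Spencer~\cite{FS}. Fix a small $\kappa>0$, then $\epsilon$ and a large $\ell_0$ as in Lemma~\ref{l:add}. The constants below do not depend on $\jp$.

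\emph{Patches.}
Add an idle mark at $0$ and declare all marks alive. Examine the lines of length at least $\ell_0$ in order of increasing length. A line $I$ becomes a \emph{patch} if
\begin{enumerate}
\item[(i)] neither of its ends lies in an earlier patch;
\item[(ii)] it contains a live mark;
\item[(iii)] the live marks inside it are farther than $|I|^{1+\kappa}$ from the live marks outside it.
\end{enumerate}
A patch kills the live marks it contains. By induction, the steps of the marks killed by each patch add up to zero. Thus, outside the patches, $X$ changes only at surviving marks.

Let $\gamma=\{0,r_1,\dots,r_n\}$ be the set of survivors; on $\mathcal V$ it does contain $0$. It depends only on the lines and the positions of the marks. By Eq.~\eqref{eq:idle}, we may require all survivors to be idle at the cost of a factor $(z+1)^n$. Since the idle marks are Poisson,
\begin{equation}\label{eq:sumg}
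\PP(\mathcal V)\le\sum_{n\ge0}\big[z(z+1)\jp\big]^n\int_{r_1<\dots<r_n}\PP(\mathcal E_\gamma)\,dr_1\cdots dr_n .
\end{equation}
Here $\mathcal E_\gamma$ is the event that idle marks added at the points of $\gamma$ are exactly the survivors. On this event, $X$ is constant outside the patches.

Let $S$ be the set of intervals $I$ with
\[
|I|\ge\ell_0,\qquad I\cap\gamma\ne\emptyset,\qquad \operatorname{dist}(\gamma\cap I,\gamma\setminus I)>|I|^{1+\kappa}.
\]
Let $S_+$ consist of those with both ends outside all patches. On $\mathcal E_\gamma$, no line meeting $\gamma$ is a patch. We may therefore define $S_+$ by running the procedure with such lines ignored, which makes it independent of the lines in $S$.

On $\mathcal E_\gamma$, no line lies in $S_+$. Suppose that a line $I$ did. When $I$ is examined, every live mark outside $\gamma$ is due to be killed by a longer patch. By (iii), such a mark is farther than $|I|^{1+\kappa}$ from $\gamma$, and in particular it lies outside $I$. So $I$ satisfies (i)--(iii) and kills a survivor, a contradiction.

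\emph{Size of $S_+$.}
The points of $\gamma$ divide $[-T,T]$ into $n+2$ gaps $g_i$. Put $\mathcal L=\sum_i\ln(1+g_i)$. The left ends of the intervals of length $\ell$ that meet $\gamma$ fill a length of at most $\sum_i\min(g_i,\ell)$. Since
\begin{equation}\label{eq:minint}
\int_0^\infty\frac{\min(g,\ell)}{(1+\ell)^2}\,d\ell=\ln(1+g),
\end{equation}
we have $\|S\|\le\mathcal L$.

For a lower bound, fix $\ell\ge\ell_0$ and call a gap long if it exceeds $\ell^{1+\kappa}$. The points of $\gamma$ between two consecutive long gaps form a group. Every interval of length $\ell$ that contains a whole group belongs to $S$. For one group, the left ends of these intervals fill at least $\ell-\sum\min(g_i,\ell)$, where the sum runs over its inner gaps. All groups together therefore give at least
\[
2\ell\,\#\{\text{long gaps}\}-\ell-\sum_i\min(g_i,\ell).
\]
Integrating over $\ell_0\le\ell\le2T$ with weight $(1+\ell)^{-2}$ yields
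\[
\|S\|\ge(1-2\kappa)\mathcal L-\ln(1+2T)-C(n+2).
\]

Next, choose in each patch one of the marks it kills. For patches with lengths in $[\ell,2\ell)$, rule (iii) keeps these marks farther than $\ell^{1+\kappa}$ from each other and from $\gamma$. If $\ell_0^\kappa\ge4$, these patches cover at most a fraction $4\ell^{-\kappa}$ of any interval with an endpoint in $\gamma$. Sum over $\ell=2^k\ell_0$ and take $\ell_0$ large. All patches together then cover at most a fraction $\kappa$ of such an interval. Equation~\eqref{eq:minint} now gives $\|S\setminus S_+\|\le2\kappa\mathcal L$.

\emph{Summation.}
Lemma~\ref{l:add} gives
\[
\PP(\mathcal E_\gamma)\le C^{n+1}G(2T)^{-\kappa}\,T^{b}\prod_iF(g_i),\qquad F(g)=(1+g)^{-b''},\quad b''=(1-4\kappa)b-\kappa,
\]
for $T\ge1$. On $[0,T]$ we have $F*F\le C\Lambda_TF$, where $\Lambda_T=\int_0^TF$. The sum in Eq.~\eqref{eq:sumg} factorises over the two sides of $0$, and each side gives at most $F(T)\sum_n(C\jp\Lambda_T)^n$. Using Eq.~\eqref{eq:V} and $G(2T)\le G(T)$, we conclude that
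\begin{equation}\label{eq:upper}
G(T)^{1+\kappa}\le C\,T^{\,b-2b''}\qquad\text{whenever }\jp\Lambda_T\le c .
\end{equation}

If $b>1$, take $\kappa$ so small that $b''>1$. Then $\Lambda_T$ is bounded, and for small $\jp$ Eq.~\eqref{eq:upper} holds at all times $T\ge1$. If $b<1$, it holds up to $T=c\,\jp^{-1/(1-b'')}$, and we use $Z\le G(T)$ at that time. Since $b''\to b$ as $\kappa\to0$, this proves both parts of Theorem~\ref{th:3}.

\subsection{The spectral function}

The bounds $\ee^{-1}\mu([0,1/T])\le G(T)\le\mu([0,\omega])+\ee^{-\omega T}$ carry our results over to real frequencies. For finite $N$ and $b<1$,
\[
\mu([0,\omega])=\omega^{\,b/N+o(1)}\qquad(\omega\downarrow0).
\]
This is the integrated form of the edge singularity $\omega^{b/N-1}$. In the setting of Theorem~\ref{th:3}(a), the integrated weight vanishes faster than linearly. In that of Theorem~\ref{th:2}, the threshold is an eigenvalue, and the real-time amplitude $\langle\Omega|\ee^{-\ii t(H-E)}|\Omega\rangle$ has time average $Z>0$.

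For finite $N$ and $b<1$, the same exponent governs all intra-leg and inter-leg components. Let $H_k$, $\Omega_k$ and $G_k$ refer to transverse momentum $k\ne0$, with energies still measured from $E$. Put $\varepsilon_k=\jp\sum_e(1-\cos k\cdot e)$. Label the phonons relative to the impurity, and compare a wave function at momentum $k$ with its modulus at momentum $0$. This gives $H_k-E\ge\varepsilon_k|\Omega_k\rangle\langle\Omega_k|$. Hence $\int_0^\infty G_k\,dT\le1/\varepsilon_k$, and $G_k(T)\le1/(\varepsilon_kT)$ by monotonicity. It follows that $G_{jj'}(T)=N^{-1}G(T)[1+o(1)]$ for all legs $j,j'$.

\section{Conclusions}\label{sec:concl}

The effect of additional legs on the OC is controlled by the single-wire exponent $b$ at the dressed velocity. For $b<1$, any nonzero tunnelling divides the exponent exactly by $N$, and an infinite array supports a quasiparticle. This proves the behaviour proposed in Ref.~\cite{SCS} beyond perturbation theory. The condition $b<1$ is sharp: for $b>1$, weak tunnelling leaves the OC almost unchanged, however many legs there are.

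Our statements concern imaginary times and integrated spectral weights. We have not derived pointwise real-time asymptotics or prefactors. The marginal case $b=1$, the case $b>1$ at large $\jp$, and unequal legs are not settled here. As in Ref.~\cite{SCS}, the model omits backscattering, which may matter in a microscopic gas at couplings near the threshold.

\appendix*
\section{Details of the calculations}

\subsection{Properties of the dispersion}

The following facts are standard for polaron models~\cite{Gross,Frohlich}. The first three also hold in the presence of a potential on the legs.
\begin{itemize}
\item In the basis of phonon momenta and legs, $\ee^{-TH}$ preserves positivity and $\ee^{-H}|\Omega\rangle$ is strictly positive. Vectors dominated by multiples of it are dense and decay at least as fast. Hence the support of $\mu$ reaches $0$.
\item The operator $H-p^2/2M$ is affine in $p$, so $E(p)-p^2/2M$ is concave. Thus $\chi$ is convex, and $E'$ exists outside a countable set.
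\item Adding to a trial state one phonon, in a narrow packet around momentum $q$ and zero transverse momentum, gives $E(p)\le E(p-q)+u|q|$.
\item Write the kinetic factor of $w$ as an average over Brownian paths, and sum over the lines. The partition function becomes the Fourier transform in $p$ of a positive measure, so $E(p)\ge E(0)$. Concavity and parity give $E(p)\le E(0)+p^2/2M$. Hence $E'(0)=0$.
\item For $|p|<Mu$, dropping $P_{\rm b}^2/2M$ and completing the square gives $0\le p^2/2M-E(p)\le\int dq\,V^2/(u|q|-pq/M)$. By concavity, $v=p/M+O(\tilde g^2)$.
\end{itemize}

\subsection{Proof of Lemma~\ref{l:rem}}

Take $3\epsilon<u-|v|$. By Eq.~\eqref{eq:add}, the mean density of lines $(I,q)$ is at most $W\,\EE\exp(q\int_Iy-q^2|I|/2M)$. Let $I\ni r$. Equations~\eqref{eq:op} and \eqref{eq:R} give $\EE\exp(\pm\eta\int_Iy)\le\ee^{1+2\epsilon\eta|I|}$. For $|q|\le\eta$, Jensen's inequality then bounds the density by $W\ee^{1+2\epsilon|q||I|}$. For $|q|>\eta$, Eq.~\eqref{eq:op} bounds it by
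\[
V^2\exp\big\{1+\delta_T|I|-|I|\,[u|q|+E(p-q)-E(p)]\big\}.
\]
By the Lipschitz bound, the square bracket is nondecreasing in $|q|$ for each sign of $q$. It is therefore at least $(u-|v|-\epsilon)\eta$. In both cases the density is at most $CV^2\ee^{-c\min(|q|,\eta)|I|}$, and
\[
\EE\sum_{\text{lines covering }r}|q|\sqrt{1+|I|}\le C\int dq\,|q|V^2\int_0^\infty d\ell\,\ell\sqrt{1+\ell}\;\ee^{-c\min(|q|,\eta)\ell}.
\]
This is finite, since the integrand in $q$ behaves as $|q|^{-1/2}$ near $0$.

The operator $H-\eta|y|$ is bounded below. Equation~\eqref{eq:op} therefore also gives, for integers $n\ge0$,
\[
\EE\exp\Big(\pm\eta\int_r^{r+n}y+\eta\int_{r+n}^{r+n+1}|y|\Big)\le C\ee^{2\epsilon\eta n},
\]
with the integrals cut off at $T$. Multiply by $\ee^{-3\epsilon\eta n}$ and sum over $n$ and both signs. This shows that $\sup_{t>r}\big[|\int_r^ty|-3\epsilon(t-r)\big]$ has a bounded exponential moment. The same holds for $t<r$. Markov's inequality now gives $\PP(\mathcal A_r)\ge3/4$ for large $K$.

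On $\mathcal A_{r_1}\cap\mathcal A_{r_2}$, both $\sum_\zeta|q|$ and $(\int Q_\zeta^2)^{1/2}$ are at most $2K$. The second form of $Y$ in Eq.~\eqref{eq:add} then gives $Y\le C+3\epsilon\sum_\zeta|q||I|$. This is Eq.~\eqref{eq:rem}, with $b'=(\tilde g^2/4\pi^2)\sum_\pm(u\pm v-3\epsilon)^{-2}$. \qed

\subsection{Proof of Lemma~\ref{l:add}}

For $S'\subset S$, let $\Pi_{S'}$ be the Poisson law of lines in $S'$ with intensity $W$. Its total intensity is $\nu(S')=b\|S'\|[1+O(1/\ell_0)]$. A diagram in $\mathcal E$ can be recovered after lines are added in $S_+$, because $S_+$ does not change. Equation~\eqref{eq:add} thus implies
\begin{equation}\label{eq:inj}
\EE\Big[\one_{\mathcal E}\,\ee^{\nu(S_+)}\int d\Pi_{S_+}\,\ee^Y\Big]\le1 .
\end{equation}

For $k=1,2$ we have $\int dq\,|q|^kW\le C|I|^{-2-k}$. Under $\Pi_{S_+}$, the mean of $|Q_\zeta(r)|$ is therefore at most $C/\ell_0$. The mean of $\int|Q_\zeta|$ is at most $C\|S\|$, and that of $\int Q_\zeta^2$ is at most $C\|S\|/\ell_0$. Hence the fixed set
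\[
\mathcal B=\Big\{\zeta:\ \int|Q_\zeta|\le C_1\|S\|,\quad\int Q_\zeta^2\le C_1\|S\|/\ell_0\Big\}
\]
has $\Pi_{S_+}(\mathcal B)\ge1/2$, for a suitable $C_1$ independent of $\epsilon$ and $\ell_0$.

Let $0<\theta<\kappa$ and $A=(1-\theta)/\theta$. Write $1=\ee^{(1-\theta)Y}\ee^{-\theta AY}$ and apply H\"older's inequality on $\mathcal E\times\mathcal B$. Using Eq.~\eqref{eq:inj} and $\Pi_{S_+}\le\ee^{\nu(S)}\Pi_S$, we get
\[
\tfrac12\PP(\mathcal E)\le\ee^{-(1-\theta)\inf_{\mathcal E}\nu(S_+)}\Big[\ee^{\nu(S)}\sup_{\zeta\in\mathcal B}\EE\,\ee^{-AY}\Big]^\theta .
\]
For fixed $\zeta$, Eqs.~\eqref{eq:op} and \eqref{eq:chi} give $\EE\,\ee^{-AY}\le G(2T)^{-1}\exp\int(A\epsilon|Q_\zeta|+CQ_\zeta^2)$. Altogether,
\[
\PP(\mathcal E)\le2\,G(2T)^{-\theta}\exp\big[-b\mathcal L_++(2\theta b+C_1\epsilon+C/\ell_0)\|S\|\big],
\]
where $C$ does not depend on $\ell_0$. Choose $\theta$ and $\epsilon$ small, and then $\ell_0$ large. \qed

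\subsection{Proof of Lemma~\ref{l:pol}}

\emph{Reduction to one wave.}
Fix a transverse momentum $k\ne0$. For $h>0$, let $f_\varphi(h)$ be the value of $f$ for the potential $h\cos(k\cdot j+\varphi)$. Expand the partition function in $h$. By the positive-definiteness used for Eq.~\eqref{eq:idle}, each term is a nonnegative number times a power of $\ee^{\ii\varphi}$. Thus $f_\varphi\le f_0$. Convexity gives $f_0+f_\pi\ge0$, and so $m=\lim_{h\downarrow0}f_0(h)/h\ge0$. Every potential is its mean plus finitely many such waves, and $f$ is convex. It therefore suffices to prove $m=0$.

Include the potential $h\cos(k\cdot j)$ in $H$ and in $\PP$. For small $h$, Lemma~\ref{l:rem} holds uniformly, with $b'<1$. Equation~\eqref{eq:idle} also holds, since $\exp(h\int\cos k\cdot X)$ is positive definite in the starting leg and the steps. Put
\[
\Theta=\frac1{2t}\int_{-t}^t\ee^{\ii k\cdot X_r}dr .
\]
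We take the limits $T\to\infty$, $h\downarrow0$ and $t\to\infty$, in this order.

For $\lambda>0$, Eq.~\eqref{eq:op} gives
\[
\EE\exp\big[2t\lambda\operatorname{Re}(\ee^{\ii\varphi}\Theta)\big]\le\exp\big[2t(f_0(\lambda)+2h+\delta_T)\big].
\]
Taking $\lambda$ small and a fine finite set of phases shows that $|\Theta|\le m+o(1)$ in probability. Next, use Eq.~\eqref{eq:op} with $U=-h\cos k\cdot X$ on $[-t,t]$. Jensen's inequality gives $\EE\operatorname{Re}\Theta\ge(f_0(h)-\delta_T)/h\ge m-\delta_T/h$. Hence
\begin{equation}\label{eq:conc}
\Theta\to m\quad\text{in probability.}
\end{equation}

\emph{Detached intervals.}
For $\mathbf r=(r_1,r_2)\in[-2t,-t]\times[t,2t]$, let $D_{\mathbf r}$ be the set of intervals with exactly one end in $[r_1,r_2]$. Call $\mathbf r$ \emph{detached} if no line lies in $D_{\mathbf r}$. This is the analogue of the dissociated intervals of Aizenman and Newman~\cite{AN}. We show that a detached pair of marks exists with probability bounded below. Define
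\[
R_{\mathbf r}=\one[\mathbf r\text{ detached}]\sum_{\zeta\text{ in }D_{\mathbf r}}\frac{w(\xi\cup\zeta)}{w(\xi)}\,\one[\xi\cup\zeta\in\mathcal A_{r_1}\cap\mathcal A_{r_2}].
\]
Then $\EE R_{\mathbf r}=\PP(\mathcal A_{r_1}\cap\mathcal A_{r_2})\ge1/2$.

The product $R_{\mathbf r}R_{\mathbf r'}$ is a sum over pairs $\zeta,\zeta'$. Split $\zeta'$ into a part $\zeta_1$ in $D_{\mathbf r'}\setminus D_{\mathbf r}$ and a part $\zeta_2$ in $D_{\mathbf r'}\cap D_{\mathbf r}$. Equations~\eqref{eq:rem} and \eqref{eq:add} give
\[
w(\xi\cup\zeta')\le C\,w(\xi\cup\zeta_1)\prod_{\zeta_2}\overline W,\qquad
\frac{w(\xi\cup\zeta)\,w(\xi\cup\zeta_1)}{w(\xi)\,w(\xi\cup\zeta\cup\zeta_1)}=\ee^{\int Q_\zeta Q_{\zeta_1}/M}\le\ee^{4K^2/M}.
\]
The sum over $\xi,\zeta,\zeta_1$ counts each diagram at most once. Summing also over $\zeta_2$, we find
\[
\EE R_{\mathbf r}R_{\mathbf r'}\le C\,\ee^{b'\|D_{\mathbf r}\cap D_{\mathbf r'}\|}\le C\prod_{i=1,2}\Big(\frac{1+2t}{1+|r_i-r_i'|}\Big)^{b'}.
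\]
For the last step, note that an interval in $D_{\mathbf r}\cap D_{\mathbf r'}$ shorter than $2t$ contains both $r_1,r_1'$ or both $r_2,r_2'$. The longer ones have an end in $[-2t,2t]$ and contribute at most $4$ to the measure.

Let $\Phi$ be the sum of $R_{\mathbf r}$ over pairs of idle marks. These marks are Poisson and independent of the diagram. Since $b'<1$,
\[
\EE\Phi\ge\tfrac12(z\jp t)^2,\qquad\EE\Phi^2\le C\big[(z\jp t)^2+z\jp t^{1+b'}\big]^2 .
\]
Thus $\PP(\Phi>0)\ge(\EE\Phi)^2/\EE\Phi^2\ge c$ for large $t$.

\emph{Shifting a detached interval.}
Among all detached pairs of marks, select the lexicographically first. This choice depends only on the lines and the positions of the marks. By Eq.~\eqref{eq:idle}, the selected pair exists and is idle with probability at least $c(z+1)^{-2}$. Choose $e$ with $\ee^{\ii k\cdot e}\ne1$, and change the two steps from $(0,0)$ to $(e,-e)$. This map is injective, keeps every line allowed, and multiplies the weight by $z^{-2}\ee^{O(ht)}$. It sends $\Theta$ to $\ee^{\ii k\cdot e}\Theta$. By Eq.~\eqref{eq:conc}, $\Theta$ therefore lies in any given neighbourhood of $\ee^{\ii k\cdot e}m$ with probability bounded below. This is compatible with Eq.~\eqref{eq:conc} only if $m=0$. \qed

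\end{document}
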